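\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\renewcommand{\a}{\mathfrak a}
\renewcommand{\b}{\mathfrak b}
\renewcommand{\t}{\mathfrak t}
\newcommand\m{\mathfrak m}
\newcommand\lf{\mathfrak l}
\newcommand\p{\mathfrak p}
\newcommand\z{\mathfrak z}
\newcommand\K{\mathbb K}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\X{\mathfrak X}
\newcommand\A{\mathfrak A}
\newcommand\N{\mathcal N}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathcal P}
\newcommand\TT{\mathcal T}
\newcommand\QQ{\mathcal Q}
\newcommand\HH{\mathcal H}
\newcommand\wX{\widetilde X}
\newcommand\wpi{\widetilde\pi}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ord{\operatorname{ord}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\quo{/\!/}
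\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\numberwithin{equation}{section}
\title{Combinatorial invariants of twisted cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Losev computed the Cartan space, the Weyl group, and the weight and root lattices of the Hamiltonian action on the cotangent bundle of a smooth quasiaffine $G$-variety. We consider arbitrary equivariant twisted cotangent bundles over arbitrary smooth $G$-varieties. The Weyl group is always generated by reflections, and one of its chambers consists of the central valuations along which the twist has no pole. Over a quasiaffine base we compute the root lattice and show that it is spanned by a root system. Over other bases the same formula holds up to a factor of two, and we show that this factor does occur.
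\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper deals with four invariants of a Hamiltonian action and with their computation for twisted cotangent bundles. The ground field $\K$ is algebraically closed of characteristic zero, and $G$ is a connected reductive group.

In \cite{Losev} Losev attached a Cartan space, a Weyl group, a weight lattice and a root lattice to every irreducible Hamiltonian $G$-variety $X$. Embedding theory attaches objects with the same names to every irreducible $G$-variety $X_0$, by means of semiinvariant functions, central valuations and central automorphisms. The comparison theorem, \cite[Theorem 7.8]{Losev}, says that the two quadruples agree if $X=T^*X_0$ and $X_0$ is smooth and quasiaffine.

We let $X_0$ be any smooth irreducible $G$-variety and $X\to X_0$ any equivariant twisted cotangent bundle. This class includes the reduction of $T^*G$ by any subgroup $H\subset G$ at any $H$-invariant point of $\h^*$, and hence the semisimple coadjoint orbits and the Whittaker cotangent bundles. The twist determines a character $\lambda_x$ of each isotropy algebra $\g_x$, $x\in X_0$, and our answers are stated in terms of these characters.

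The weight lattice of $X$ is that of $X_0$, and the Cartan space of $X$ is a translate of that of $X_0$. The Weyl group, in contrast, can grow under twisting. We prove that it is always generated by reflections, and that the central valuations of $X_0$ along which $\lambda$ has no pole form one of its chambers. The central automorphisms of $X$ that permute the fibers turn out to be exactly the lifts of the central automorphisms of $X_0$ preserving $\lambda$. If $X_0$ is quasiaffine or $X=T^*X_0$, there are no others, and the root lattice of $X$ is spanned by a root system. For quasiaffine $X_0$ it equals the root lattice of the pair $(X_0,\lambda)$.

One might expect the last equality to hold over every base. This is false, already for $X=T^*X_0$. We show that each of the two lattices contains twice the other one, and that either inclusion between them can fail.

Let us compare this with earlier work. That the cone of all central valuations is a chamber of a reflection group is due to Brion \cite{Brion} and Knop \cite{Knop93}. Knop \cite{Knop94} identified this group with the one he had obtained from the moment map in \cite{Knop90}; see also Vinberg \cite{Vinberg}. Untwisted cotangent bundles of varieties that are not quasiaffine were studied by Timashev \cite{Timashev} and Zhgoon \cite{Zhgoon}. The root system of a $G$-variety was constructed in \cite{Knop96}. For Whittaker inductions of spherical varieties, Sakellaridis and Venkatesh \cite[Section 2.6]{SV} introduced a Weyl group and a root system by applying Knop's theory to the total space of a principal bundle for the additive group. The corresponding twisted cotangent bundles are basic examples in \cite{BZSV}. Shifted cotangent bundles and twisted little Weyl groups of spherical varieties also appear in the recent preprint \cite{DL}, in connection with Deligne--Lusztig characters. We make no assumption on the complexity of $X_0$ or on the nature of the twist.

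The paper is organized as follows. Sections \ref{S_not} and \ref{S_prelim} fix notation and list the known results that we use. In Section \ref{S_main} we define the invariants of a twist and state the main result, Theorem \ref{main}. Its proof occupies the next three sections. Section \ref{S_cross} constructs a distinguished cross-section and computes the Cartan space and the weight lattice. Section \ref{S_Weyl} treats the Weyl group. As in \cite{Knop94}, we follow the invariant collective motion to infinity. The main new step is Lemma \ref{Gauss}, which recovers the resulting valuation of $\K(X)$ from its restriction to $\K(X_0)$. The theorem of Brion and Knop is not used there, so we obtain another proof of it. Section \ref{S_root} treats the root lattice. Section \ref{S_appl} contains the counterexamples and an application to arbitrary Hamiltonian varieties with an invariant Lagrangian subvariety, which complements a theorem of Timashev and Zhgoon \cite{TZ}.

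\section{Notation and conventions}\label{S_not}
Lie algebras are denoted by small German letters. We fix a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$. We identify $\g$ with $\g^*$ by an invariant form $(\cdot,\cdot)$ that is positive definite on $\t(\Q)$. Groups act on functions by $(gf)(x)=f(g^{-1}x)$.

\medskip
\noindent\begin{tabular}{p{2.4cm}p{9.3cm}}
$G*_HY$, $[g,y]$ & the homogeneous bundle with fiber $Y$, and its points.\\
$K^{(B)}_\chi$ & the space of $B$-semiinvariants of weight $\chi$ in $K$.\\
$N_G(M,Y)$ & the stabilizer of a subset $Y$ in $N_G(M)$.\\
$\OO_v$ & the ring of a valuation $v$.\\
$P_u$ & the unipotent radical of $P$.\\
$\eta_s$ & the semisimple part of $\eta\in\g$.\\
$\xi_*$, $\xi x$ & the velocity field of $\xi\in\g$, and its value at $x$.
\end{tabular}
\medskip

We say that a one-parameter group $\gamma$ \emph{contracts} an affine variety if $\lim_{t\to0}\gamma(t)y$ exists for every point $y$. It suffices to check this on a dense subset.

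\section{Preliminaries}\label{S_prelim}
We first recall some material from \cite[Sections 4--6]{Losev}. The quasiprojectivity assumed there is irrelevant here, because a smooth $G$-variety is covered by $G$-stable quasiprojective open subsets \cite{Sumihiro}.

Let $X$ be an irreducible Hamiltonian $G$-variety with moment map $\mu:X\to\g$. Put $H_\xi=(\mu,\xi)$, so that $\{H_\xi,f\}=\xi_*f$, and let $\psi:X\to\g\quo G$ be induced by $\mu$. For a Levi subgroup $M$, the set $\m^{pr}=\{\eta\in\m\mid\z_\g(\eta_s)\subset\m\}$ is a principal open subset of $\m$. The variety $\mu^{-1}(\m^{pr})$ is smooth, and its tangent space $(d_y\mu)^{-1}(\m)$ is a skew-orthogonal complement to $\m^\perp y$. Its components $\Sigma$ are called \emph{$M$-cross-sections}. The morphism $G*_M\Sigma\to X$ is \'etale.

Now let $M$ be the \emph{principal centralizer}, that is, a conjugate of $Z_G(\mu(y)_s)$ for general $y$. Then all $M$-cross-sections are conjugate under $N_G(M)$. Fix one of them, $\Sigma$. The \emph{Cartan space} $\a_{G,X}^{(\Sigma)}\subset\z(\m)$ is the closure of $\{\mu(y)_s\mid y\in\Sigma\}$. The \emph{Weyl group} is $W_{G,X}^{(\Sigma)}=N_G(M,\Sigma)/M$. The torus $A_{G,X}^{(\Sigma)}$ is the quotient of $Z(M)^\circ$ that acts faithfully on $\Sigma$, and its character group is the \emph{weight lattice} $\X_{G,X}^{(\Sigma)}$.

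The open set $X^{pr}=G\Sigma$ consists of all $y$ such that $\z_\g(\mu(y)_s)$ is conjugate to $\m$. The morphism
$$\wX:=G*_M\Sigma\longrightarrow X^{pr}$$
is a Galois covering with group $W_{G,X}^{(\Sigma)}$. The torus $A_{G,X}^{(\Sigma)}$ acts on $\wX$ by $a[g,y]=[g,ay]$. This action commutes with $G$, preserves $\mu$, and is normalized by the Weyl group. It is Hamiltonian: by the above description of $T_y\Sigma$, a Hamiltonian of $\zeta\in\z(\m)$ is
\begin{equation}\label{ham}
h_\zeta([g,y])=(\mu(y),\zeta).
\end{equation}
An element of $A_{G,X}^{(\Sigma)}$ fixed by the Weyl group descends to an automorphism of $X^{pr}$. Those that extend to automorphisms of $X$ are called \emph{central automorphisms}. They form a group $\A_{G,X}^{(\Sigma)}$, whose annihilator in the weight lattice is the \emph{root lattice} $\Lambda_{G,X}^{(\Sigma)}$.

Next let $X_0$ be a smooth irreducible $G$-variety of dimension $n$, and put $K=\K(X_0)$. We write
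$$\X=\X_{G,X_0}=\{\chi\mid K^{(B)}_\chi\ne0\},\quad \a=\a_{G,X_0}=\X\otimes\K\subset\t,$$
and $A=\Hom(\X,\K^\times)$. The number $r=\dim\a$ is the \emph{rank} of $X_0$. Let $P\supset B$ be the common stabilizer of the $B$-stable prime divisors, and $L\supset T$ its Levi subgroup. These data depend only on $K$.

\begin{Prop}[{\cite[Theorem 2.3, Proposition 2.4, Lemma 3.1]{Knop94}}]\label{LST}
There are a $P$-stable open subset $X_0'\subset X_0$ and a closed $L$-stable subvariety $Z\subset X_0'$ such that $P_u\times Z\to X_0'$ is an isomorphism. The kernel $L_0$ of the action on $Z$ contains $(L,L)$. One has $L/L_0=A$ and $\a=\lf\cap\lf_0^\perp$. If $X_0$ is quasiaffine, then $L=Z_G(\a)$.
\end{Prop}

For $X_0'$ one can take the complement of a suitable $B$-stable divisor without $G$-stable components. Shrinking $Z$ with the help of \cite{Sumihiro}, we always take $Z$ affine, and we can arrange that it meets a given $G$-stable prime divisor.

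All valuations below are $\Q$-valued and geometric, that is, nonnegative multiples of the order along a prime divisor of a normal model. The restriction of a geometric valuation to a subfield is geometric. A nonzero $G$-invariant valuation of $K$ is a multiple of $\ord_D$, where $D$ is a $G$-stable prime divisor on a smooth $G$-variety with function field $K$. See \cite[Appendix B and Proposition 19.8]{Book}. A $G$-invariant valuation $v$ is \emph{central} if it vanishes on $K^B\setminus\{0\}$. It then defines $\varphi_v\in\Hom(\X,\Q)$ by $\langle\varphi_v,\chi\rangle=v(f)$ for nonzero $f\in K^{(B)}_\chi$. The group $W_{G,X_0}$ is generated by the reflections in the walls of the cone formed by the $\varphi_v$.

A $G$-automorphism of $K$ is \emph{central} if it acts by a scalar on every $K^{(B)}_\chi$. It fixes $K^G$, so it comes from an automorphism of some $G$-stable open subset of $X_0$. Central automorphisms form a group $\A_{G,X_0}$, and those that come from automorphisms of $X_0$ form a subgroup $\A_G(X_0)$.

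\begin{Prop}\label{known}
\begin{enumerate}
\item The natural map $\A_{G,X_0}\to A$ is injective with closed image \cite[Theorem 5.5]{Knop96}.
\item The group $\A_G(X_0)$ preserves every $G$-stable open subset of $X_0$ \cite[Theorem 5.1]{Knop96}.
\item If $X_0$ is quasiaffine, then $\A_G(X_0)=\A_{G,X_0}$ \cite[Lemma 7.17]{Losev}.
\item The nonempty fibers of $T^*X_0\to\g\quo G$ have dimension $2n-r$ \cite[Satz 6.6]{Knop90}.
\end{enumerate}
\end{Prop}

We regard $\A_{G,X_0}$ as a subgroup of $A$.

\section{The comparison theorem}\label{S_main}
Let $\pi:X\to X_0$ be a torsor under $T^*X_0$. The functions on $X$ that are affine along the fibers form a locally free sheaf $\PP$ on $X_0$. Taking linear parts gives an exact sequence
$$0\to\OO_{X_0}\to\PP\xrightarrow{\ \sigma\ }\TT_{X_0}\to0.$$

\begin{defi}[cf.\ {\cite[Section 2]{BB}}]
We call $X$ a \emph{twisted cotangent bundle} if $X$ is a Hamiltonian $G$-variety, $\pi$ is equivariant, and $\{p,f\}=\sigma(p)f$ for all local sections $p$ of $\PP$ and $f$ of $\OO_{X_0}$.
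\end{defi}

In this case the space of rational sections of $\PP$ is
\begin{equation}\label{PK}
\PP_K=\{p\in\K(X)\mid\{p,K\}\subset K\}.
\end{equation}
It follows that $\PP$ is a $G$-stable sheaf of Lie algebras, $\sigma$ is a homomorphism, and $H_\xi$ is a section of $\PP$ with $\sigma(H_\xi)=\xi_*$.

\begin{Ex}\label{homog}
Let $H\subset G$ be a closed subgroup and $E\subset\g$ an $H$-stable translate of $\h^\perp$. Then $G*_HE$ is a Hamiltonian reduction of $T^*G$. It is a twisted cotangent bundle over $G/H$ with $\mu([g,\eta])=\Ad(g)\eta$.
\end{Ex}

From now on $X$ is a twisted cotangent bundle over $X_0$. The set $\mu(\pi^{-1}(x))$ is a translate of $\g_x^\perp$, so it defines a $G_x$-invariant element $\lambda_x\in\g_x^*$. Let $\h_K$ be the kernel of the action map $\g\otimes K\to\operatorname{Der}K$. Extend $\xi\mapsto H_\xi$ to $\g\otimes K$ by $K$-linearity. Then the $\lambda_x$, for general $x$, are the values of the $K$-linear map
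$$\lambda:\h_K\to K,\qquad\lambda(\xi)=H_\xi.$$

\begin{defi}
A valuation $v$ of $K$ is \emph{tame} if $\lambda$ has no pole along $v$, that is, $\lambda(\h_K\cap(\g\otimes\OO_v))\subset\OO_v$.
\end{defi}

\begin{defi}
Let $\A_{G,X_0,\lambda}$ be the group of all $a\in\A_{G,X_0}$ such that $\lambda_{ax}=\lambda_x$ for general $x$. Its annihilator $\Lambda_{G,X_0,\lambda}\subset\X$ is the \emph{root lattice} of $(X_0,\lambda)$. We also put $\A_G(X_0,\lambda)=\A_{G,X_0,\lambda}\cap\A_G(X_0)$.
\end{defi}

For $X=T^*X_0$ we have $\lambda=0$. Then every valuation is tame, and $\Lambda_{G,X_0,\lambda}$ is Knop's root lattice $\Lambda_{G,X_0}$.

To single out a cross-section, put $\N=\pi^{-1}(X_0')\cap\mu^{-1}(\p)$. Let $\bar\mu:\N\to\p/\p_u=\lf$ be the $P_u$-invariant map induced by $\mu$.

\begin{Lem}\label{N}
The variety $\N$ is an affine bundle over $X_0'$, and $L_0$ acts trivially on $\N|_Z\cong\N/P_u$. The set $\a_\lambda:=\bar\mu(\N)$ is a translate of $\a$ in $\z(\lf)$. A general fiber of $\N$ maps onto $\a_\lambda$.
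\end{Lem}
\begin{proof}
For $x\in X_0'$ we have $\g_x\cap\p_u=0$, so the affine map $\pi^{-1}(x)\to\g/\p$ is surjective. Thus $\N$ is an affine bundle, and $\N|_Z$ is a torsor under $T^*Z$. The reductive group $L_0$ acts on the fibers of this torsor by translations, hence trivially. So $H_\xi$ is constant on $\N|_Z$ for $\xi\in\lf_0$. Hence $\bar\mu(\N)\subset\lambda_0+\a$ for some $L$-invariant $\lambda_0\in\lf_0$. The fiber over any $z\in Z$ with $\lf_z=\lf_0$ maps onto $\lambda_0+\a$.
\end{proof}

The space $\a_\lambda$ does not depend on the choice of $X_0'$. Put $M=Z_G(\a_\lambda)$. This is a Levi subgroup with $L\subset M\subset Z_G(\a)$.

\begin{Thm}[The comparison theorem]\label{main}
Let $X_0$ be a smooth irreducible $G$-variety and $\pi:X\to X_0$ a twisted cotangent bundle.
\begin{enumerate}
\item $M$ is the principal centralizer of $X$, and exactly one $M$-cross-section $\Sigma$ meets $\N$.
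\item $\a_{G,X}^{(\Sigma)}=\a_\lambda$, $A_{G,X}^{(\Sigma)}=A$ and $\X_{G,X}^{(\Sigma)}=\X_{G,X_0}$.
\item The group $W=W_{G,X}^{(\Sigma)}$ is generated by reflections. The map $v\mapsto\varphi_v$ is a bijection from the set of tame central valuations onto a closed chamber of $W$ in $\Hom(\X,\Q)$.
\item The central automorphisms of $X$ that permute the fibers of $\pi$ form the subgroup $\A_G(X_0,\lambda)$ of $A$. If $X_0$ is quasiaffine or $X=T^*X_0$, there are no other central automorphisms. In particular, $\Lambda_{G,X}^{(\Sigma)}=\Lambda_{G,X_0,\lambda}$ for quasiaffine $X_0$.
\item The annihilators of $\A_{G,X_0,\lambda}$ and of $\A_G(X_0,\lambda)$ are spanned by root systems with Weyl group $W$. These two lattices and $\Lambda_{G,X}^{(\Sigma)}$ lie between $2\Z\Delta$ and $\Z\Delta$, where $\Delta$ is the set of primitive $\alpha\in\X$ such that the reflection $s_\alpha$ lies in $W$.
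\end{enumerate}
\end{Thm}

For $X=T^*X_0$ with quasiaffine $X_0$, assertions 1--4 are Losev's theorem. For $X=T^*X_0$ with arbitrary $X_0$, assertions 1--3 are essentially contained in \cite{Knop94,Timashev,Zhgoon}, and the statement about $\Lambda_{G,X_0}$ in assertion 5 is due to Knop \cite{Knop96}. If the bundle is twisted and the base is not quasiaffine, the theorem gives only bounds for $\Lambda_{G,X}^{(\Sigma)}$. Examples \ref{flop} and \ref{OO} show that this lattice is not determined by $K$ and $\lambda$, and that both bounds are attained.

\section{The distinguished cross-section}\label{S_cross}
We shall need some statements both for $X$ and for the following auxiliary bundles. Let $X_1$ be a smooth $G$-variety with function field $K$. Suppose that $\h_K$ extends to a subbundle $\HH\subset X_1\times\g$ and that $\lambda$ extends to a regular section of $\HH^*$. We call
$$Y=\{(x,\eta)\in X_1\times\g\mid\eta|_{\HH_x}=\lambda(x)\}$$
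the \emph{moment bundle} over $X_1$ and denote its second projection by $\mu$. Over a dense $G$-stable open subset of the base, $(\pi,\mu):X\to Y$ is a surjection of affine bundles. Choose $X_1'\subset X_1$ as in Proposition \ref{LST} and define $\N(Y)$ and $\bar\mu$ as before. Since $\HH_x\subset\g_x$, the variety $\N(Y)$ is again an affine bundle, with tangent spaces $(d\mu)^{-1}(\p)$. By continuity, $\bar\mu(\N(Y))=\a_\lambda$.

In the next two lemmas $Y$ is either $X$ or a moment bundle. Put $\a_\lambda^{pr}=\a_\lambda\cap\m^{pr}$ and $\N_M(Y)=\N(Y)\cap\mu^{-1}(\m^{pr})$.

\begin{Lem}\label{tangent}
\begin{enumerate}
\item The map $P_u*_{P_u\cap M}\N_M(Y)\to\bar\mu^{-1}(\a_\lambda^{pr})$ is an isomorphism. In particular, $\N_M(Y)$ is nonempty and irreducible.
\item If a torus $S\subset L$ fixes a point of $\bar\mu^{-1}(\a_\lambda^{pr})$, it fixes a point of $\N_M(Y)$.
\item For $y\in\N_M(Y)$, the space $(d_y\mu)^{-1}(\m)$ has a canonical filtration whose quotients are $(\m\cap\p_u)y$, a subspace of $T_y\N(Y)/\p_uy$, and a subspace of $\m/(\m\cap\p)$.
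\end{enumerate}
\end{Lem}
\begin{proof}
For $\xi\in\z(\lf)$, the semisimple part of an element of $\xi+\p_u^S$ is conjugate to $\xi$ under $P_u^S$. This gives assertion 2. For trivial $S$ it shows that
$$P_u*_{P_u\cap M}(\a_\lambda^{pr}+\m\cap\p_u)\to\a_\lambda^{pr}+\p_u$$
is bijective, hence an isomorphism. Assertion 1 follows by base change, since $P_u\cap M$ is connected.

For assertion 3, use the subspaces $(\m\cap\p_u)y\subset(d_y\mu)^{-1}(\m\cap\p)$. If $\xi\in\p_u$ and $d_y\mu(\xi y)=[\xi,\mu(y)]$ lies in $\m$, then $\xi\in\m$, because $\ad\mu(y)$ is invertible on $\m^\perp$. So the middle quotient embeds into $T_y\N(Y)/\p_uy$.
\end{proof}

\begin{Lem}\label{fixed}
Let a diagonalizable group $S$ act on $Y$ preserving $\N(Y)$. Suppose that every element of $S$ acts as the product of an element of $Z(M)$ and a $G$-automorphism of $Y$ preserving $\mu$. If $S$ acts trivially on $\N(Y)/P_u$, then it acts trivially on every irreducible component of $\mu^{-1}(\m^{pr})$ that meets $\N(Y)$.
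\end{Lem}
\begin{proof}
The group $S$ commutes with $P_u\cap M$. By Lemma \ref{tangent}(1), it preserves each orbit of this group in $\N_M(Y)$. These orbits are free, so $S$ acts on each of them through a homomorphism to a unipotent group, that is, trivially. By Lemma \ref{tangent}(3), $S$ acts trivially on the tangent space of $\mu^{-1}(\m^{pr})$ at any $y\in\N_M(Y)$. By complete reducibility it acts trivially on the local ring at $y$.
\end{proof}

\begin{proof}[Proof of assertions 1 and 2 of Theorem \ref{main}]
By Lemma \ref{tangent}(1), exactly one $M$-cross-section $\Sigma$ meets $\N$. We claim that
\begin{equation}\label{image}
\mu(y)_s\in G\a_\lambda\quad\text{for all }y\in X.
\end{equation}
As in \cite{Zhgoon}, we use a one-parameter subgroup $\rho$ of $T\cap(M,M)$ whose zero and positive weight spaces in $\m$ are $\lf$ and $\m\cap\p_u$. Since $\a\subset\z(\m)$, it lies in $L_0$. By Lemmas \ref{N} and \ref{tangent}, $\rho$ fixes a point $y\in\N_M(X)$. By the same lemmas, in the decomposition $T_y\Sigma=V_+\oplus V_0\oplus V_-$ according to the signs of the weights we have $V_+=(\m\cap\p_u)y$.

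Take an element of $\K[\g]^G$ vanishing on $\a_\lambda$, and let $f$ be its pullback to $\Sigma$. Suppose $f\ne0$, and let $f_0\in\K[T_y\Sigma]$ be its lowest Taylor term. Since $f$ is $M$-invariant, $f_0$ is invariant under $\rho$ and under translations by $V_+$. Hence $f_0$ factors through the projection to $V_0=T_y(\Sigma^\rho)$. On the other hand, $\mu(\Sigma^\rho)\subset\lf$. So a neighborhood of $y$ in the smooth variety $\Sigma^\rho$ lies in $\N$, where $f$ vanishes. Thus $f_0=0$, a contradiction. Since $G\Sigma$ is dense in $X$ and the image of $\a_\lambda$ in $\g\quo G$ is closed, (\ref{image}) follows.

By (\ref{image}), $\z_\g(\mu(y)_s)=\m$ for all $y\in\Sigma$, so $M$ is the principal centralizer. The Cartan space is irreducible, contains $\a_\lambda$, and lies in the finite union of the conjugates of $\a_\lambda$ under $N_G(T)$. Therefore it equals $\a_\lambda$.

The homomorphism $Z(M)^\circ\to A$ is surjective because $\a\subset\z(\m)$. Its kernel acts trivially on $\Sigma$ by Lemmas \ref{N} and \ref{fixed}. Conversely, an element of $Z(M)^\circ$ acting trivially on $\Sigma$ lies in $L_0$, since $\N_M(X)\to X_0'/P_u=Z$ is dominant.
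\end{proof}

\begin{Cor}\label{Borel}
Let $H,E$ be as in Example \ref{homog}. The image of $E$ in $\g\quo G$ has dimension equal to the rank of $G/H$. It coincides with the image of $E\cap\Ad(g)\b$ for general $g\in G$.
\end{Cor}
\begin{proof}
Apply (\ref{image}) and the last claim of Lemma \ref{N} to $G*_HE$, and note that $\mu(\N)\subset\a_\lambda+\p_u\subset\b$.
\end{proof}

Let $d\in\K[\g]^G$ be the coefficient of $\tau^{\dim M}$ in $\det(\tau-\ad\eta)$. If $\eta_s\in G\a_\lambda$, then $\z_\g(\eta_s)$ is conjugate to $\m$ exactly when $d(\eta)\ne0$. In particular, $X\setminus X^{pr}$ is the zero set of $d\circ\mu$. On any variety of elements $\eta$ with $\z_\g(\eta_s)$ conjugate to $\m$, the formula
$$\kappa(\eta)=\z_\g(\eta_s)=\ker(\ad\eta)^{\dim\g}$$
defines a morphism $\kappa$ to the conjugacy class $G/N_G(M)$ of $\m$.

\section{The Weyl group}\label{S_Weyl}
Let $\wpi:\wX\to X_0$ be the projection and put $F=\K(\wX)$. Then $K\subset\K(X)=F^W$. The field $F$ is the fraction field of $\bigoplus_{\chi\in\X}F_\chi$, where $F_\chi$ is the space of $A$-semiinvariants of weight $\chi$. Every $\nu\in\Hom(\X,\Q)$ defines a $G\times A$-invariant valuation of $F$ by
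$$w_\nu\Bigl(\sum f_\chi\Bigr)=\min\{\langle\nu,\chi\rangle\mid f_\chi\ne0\}.$$
Put $v_\nu=w_\nu|_K$. A Galois group permutes the extensions of a valuation transitively, so
\begin{equation}\label{Galois}
w_\nu|_{\K(X)}=w_{\nu'}|_{\K(X)}\iff\nu'\in W\nu.
\end{equation}

Call $\nu$ \emph{integral} if there is a one-parameter subgroup $\gamma$ of $Z(M)^\circ$ with $\chi(\gamma(t))=t^{-\langle\nu,\chi\rangle}$ for all $\chi\in\X$. Every $\nu$ has an integral positive multiple. Fix an integral $\nu$ and write $w=w_\nu$, $v=v_\nu$. The expansion
$$f(\gamma(t)y)=t^{w(f)}f^\sharp(y)+\text{higher terms}$$
is a $G$-equivariant embedding of Poisson algebras $F\to F((t))$. In particular,
\begin{equation}\label{Poisson}
w(\{f,f'\})\geqslant w(f)+w(f').
\end{equation}
If $w(f)\geqslant0$, we write $\bar f$ for the constant term of the expansion. Let $\delta$ be the vector field on $\wX$ generating $\gamma$. Then $\delta f^\sharp=w(f)f^\sharp$.

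If $v\ne0$, write $v=m\ord_D$ for a smooth $G$-stable divisor $D$ on a smooth model. Let $s$ be a local equation of $D$ and $N$ the normal bundle of $D$. If $v=0$, put $s=0$ and $N=X_0$. In both cases the elements $f^\sharp$, $f\in K$, generate a subfield of $F$ that is $G$-isomorphic to $\K(N)$. The derivation $\delta$ restricts to $m$ times the Euler field of $N$, or to zero if $v=0$. This subfield is Poisson commutative of transcendence degree $n$. So the general fibers of $\wX\dashrightarrow N$ are Lagrangian, and every element of $F$ that Poisson commutes with $\K(N)$ is algebraic over $\K(N)$.

\begin{Lem}\label{central}
The vector field $\delta$ on $N$ is tangent to the general $B$-orbits. The valuation $v_\nu$ is central and tame.
\end{Lem}
\begin{proof}
Restrict $\wX\dashrightarrow N$ to the $G$-stable open set where it is defined and smooth. Let $\Phi$ be a component of the fiber over a general point $x$, and put $H=G_x^\circ$. Since $\Phi$ is Lagrangian, $\xi\in\g$ is orthogonal to $d\mu(T_y\Phi)$ if and only if $\xi y\in T_y\Phi$, that is, $\xi\in\h$. Hence $\mu(\Phi)$ is dense in an $H$-stable translate $E$ of $\h^\perp$. The semisimple parts of the elements of $E$ lie in $G\a_\lambda$. Put $E^0=\{\eta\in E\mid d(\eta)\ne0\}$. The variety
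$$\widehat E=\{(\eta,gM)\in E^0\times G/M\mid\kappa(\eta)=\Ad(g)\m\}$$
is finite over $E^0$.

Let $\zeta\in\z(\m)$ be the generator of $\gamma$. At a point $[g,y]\in\wX$, the field $\delta$ equals the velocity vector of $\Ad(g)\zeta$. So the closed subset of $\widehat E$ given by the equation $(\Ad(g)\zeta)x=\delta_x$ projects onto a set containing $\mu(\Phi)$, hence onto $E^0$. Thus, for every $\eta\in E^0$, the vector $\delta_x$ is the velocity vector of a central element of $\z_\g(\eta_s)$.

By Corollary \ref{Borel}, $E^0$ meets a general Borel subalgebra $\b'$. For $\eta\in\b'$, the center of $\z_\g(\eta_s)$ lies in $\b'$. So $\delta_x\in\b'x$ for general $x$ and general $\b'$. As $\delta$ is $G$-invariant, this is the first claim.

For nonzero $f\in K^B$ we get $v(f)f^\sharp=\delta f^\sharp=0$, so $v$ is central. Since $\mu$ is $A$-invariant, $w(H_\xi)\geqslant0$ for all $\xi\in\g\otimes\OO_v$. Therefore $v$ is tame.
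\end{proof}

Let $\TT_v$ be the Lie algebra of derivations $\partial$ of $K$ such that $v(\partial f)\geqslant v(f)$ for all $f$. It is a free $\OO_v$-module. If $v\ne0$ and $s,x_2,\ldots,x_n$ are \'etale coordinates at the generic point of $D$, then $s\partial/\partial s,\partial/\partial x_2,\ldots,\partial/\partial x_n$ is a basis. Any basis of $\TT_v$ induces a basis of the rational vector fields on $N$.

Suppose $v\ne0$. By Lemma \ref{central}, $\delta$ is a $\K(N)$-linear combination of velocity fields on $N$. All these fields have degree zero, so the coefficients can be taken in $\K(D)$. Hence there is $\xi\in\g\otimes\OO_v$ with $\xi_*\equiv ms\,\partial/\partial s$ modulo $s\TT_v$. Put $e=H_\xi\in\PP_K$. If $v=0$, put $e=0$. The condition imposed on $e$ depends only on $v$. In both cases
\begin{equation}\label{e}
w(e)\geqslant0,\qquad\{\bar e,\cdot\}=\delta\ \text{ on }\K(N),\qquad[\sigma(e),\TT_v]\subset s\TT_v.
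\end{equation}

\begin{Lem}\label{Gauss}
Let $\QQ\subset\sigma^{-1}(\TT_v)$ be a $\K$-subspace stable under $\{e,\cdot\}$ such that $\sigma(\QQ)$ contains a basis of $\TT_v$. Then there are $p_1,\ldots,p_n\in\QQ$ such that $w(p_i)\geqslant0$ and the $\sigma(p_i)$ form a basis of $\TT_v$. For any elements of $\PP_K$ with these two properties,
\begin{equation}\label{min}
w\Bigl(\sum_If_Ip^I\Bigr)=\min_Iv(f_I),\qquad f_I\in K,
\end{equation}
where $p^I$ runs over the monomials in $p_1,\ldots,p_n$.
\end{Lem}
\begin{proof}
Let $p\in\QQ$ and $w(p)=-k<0$. For nonzero $f\in K$ we have $w(\{p,f\})\geqslant v(f)>w(p)+v(f)$, so $\{p^\sharp,f^\sharp\}=0$. Hence $p^\sharp$ is algebraic over $\K(N)$. A derivation extends uniquely to an algebraic extension, so (\ref{e}) gives $\{\bar e,p^\sharp\}=\delta p^\sharp=-kp^\sharp$. Therefore the element
$$p'=p+\tfrac1k\{e,p\}\in\QQ$$
satisfies $w(p')>w(p)$ and $\sigma(p')\equiv\sigma(p)$ modulo $s\TT_v$. Start with elements of $\QQ$ lifting a basis of $\TT_v$. Since $w$ takes integer values, finitely many such replacements produce the required $p_i$.

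The derivations $\{\bar p_i,\cdot\}$ restrict to a basis of the rational vector fields on $N$. So the differentials of the $\bar p_i$ are linearly independent along a general fiber of $\wX\dashrightarrow N$. Thus the $\bar p_i$ are algebraically independent over $\K(N)$, which implies (\ref{min}).
\end{proof}

\begin{Cor}\label{inj}
One has $v_\nu=v_{\nu'}$ if and only if $\nu'\in W\nu$.
\end{Cor}
\begin{proof}
Suppose $v_\nu=v_{\nu'}=v$. We may assume that $\nu,\nu'$ are integral, and use the same $e$ for both. Put $\QQ=\{p\in\sigma^{-1}(\TT_v)\mid w_{\nu'}(p)\geqslant0\}$. By (\ref{Poisson}), $\QQ$ is stable under $\{e,\cdot\}$. By Lemma \ref{Gauss} applied to $\nu'$ and $\sigma^{-1}(\TT_v)$, the set $\sigma(\QQ)$ contains a basis. Applying the lemma to $\nu$ and $\QQ$, we find $p_1,\ldots,p_n$ for which both valuations are given by (\ref{min}). So they agree on $K(p_1,\ldots,p_n)=\K(X)$. Both implications now follow from (\ref{Galois}).
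\end{proof}

\begin{Prop}\label{surj}
If $v$ is a tame central valuation and $\nu=\varphi_v$, then $v_\nu=v$.
\end{Prop}
\begin{proof}
We may assume that $v\ne0$ and that $\nu$ is integral. Write $v=m\ord_D$, where $D$ is a $G$-stable prime divisor on a smooth model $X_1$. Since $v$ is tame, the moment bundle $Y$ over $X_1$ is defined after removing a $G$-stable closed subset not containing $D$. Choose $X_1'=P_u\times Z$ meeting $D$.

{\it Step 1.} The algebra $\K[Z]$ is spanned by $L$-semiinvariants $f$, which we view as $B$-semiinvariants on $X_1'$. They satisfy $f(\gamma(t)z)=t^{v(f)}f(z)$. So $\gamma$ contracts $Z$, and passing to the limit retracts $Z$ onto $Z\cap D$.

{\it Step 2.} We show that $\gamma$ contracts $\N(Y)|_Z$. This affine bundle over the affine variety $Z$ has a $\gamma$-equivariant section. Hence we may replace it with the associated vector bundle, whose fibers are $\HH_z^\perp\cap\p$. A semiinvariant $f$ as above defines a $P$-equivariant rational map $\theta_f:X_1'\dashrightarrow\g$ by $(\theta_f,\xi)=\xi_*f/f$. Since $D$ is $G$-stable, $\theta_f$ is regular at the general points of $Z\cap D$. For general $z$, finitely many vectors $\theta_{f_i}(z)$ span $\HH_z^\perp\cap\p=\g_z^\perp\cap\p$, because the differentials of semiinvariants span $T_z^*Z$. For such $z$ and any constants $c_i$,
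$$\gamma(t)\Bigl(z,\sum c_i\theta_{f_i}(z)\Bigr)=\Bigl(\gamma(t)z,\sum c_i\theta_{f_i}(\gamma(t)z)\Bigr)$$
has a limit by Step 1.

{\it Step 3.} The map $\bar\mu$ is $\gamma$-invariant. By Step 2 and Lemma \ref{tangent}(2), $\gamma$ fixes a point $y_0\in\N_M(Y)$. Let $\Sigma'$ be the closure of the image of $\Sigma$ in $X_1'\times\m^{pr}$. This is an irreducible $\gamma$-stable affine subvariety of $Y$. It contains a dense subset of the irreducible variety $\N_M(Y)$, so it contains $y_0$. By Step 2 and Lemma \ref{tangent}(3), all weights of $\gamma$ on $T_{y_0}\Sigma'$ are nonnegative. If a nonzero $f\in\K[\Sigma']$ satisfies $f\circ\gamma(t)=t^kf$, then so does its lowest term at $y_0$, whence $k\geqslant0$. Thus $\gamma$ contracts $\Sigma'$.

{\it Step 4.} By Step 3, for general $y\in\Sigma$ the curve $x(t)=\gamma(t)\pi(y)$ has a limit $x(0)\in X_1'$. By Step 1, the projection of $x(0)$ to $Z$ is a general point of $Z\cap D$. Evaluating a semiinvariant $f\in\K[Z]$ with $\ord_Df=1$, we see that $x(t)$ meets $D$ with multiplicity $m$. So for general $g$ and $y$ the curve $gx(t)=\wpi(\gamma(t)[g,y])$ meets $D$ at a general point with multiplicity $m$. This means that $v_\nu=m\ord_D$.
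\end{proof}

\begin{proof}[Proof of assertion 3 of Theorem \ref{main}]
By Lemma \ref{central} we can define $R(\nu)=\varphi_{v_\nu}$. By Proposition \ref{surj}, the map $v\mapsto\varphi_v$ identifies the set of tame central valuations with the fixed point set of $R$. The map $R$ is $W$-invariant. Proposition \ref{surj} also gives $v_{R(\nu)}=v_\nu$, so $R(\nu)\in W\nu$ by Corollary \ref{inj}. For nonzero $f\in K^{(B)}_\chi$, the function $\langle R(\nu),\chi\rangle=w_\nu(f)$ is a difference of two minima of finitely many linear functions of $\nu$. Hence $R$ extends to a continuous $W$-invariant map of $\Hom(\X,\R)$ with $R(\nu)\in W\nu$.

The group $W$ acts faithfully on $\a_\lambda$, because $M=Z_G(\a_\lambda)$. Being finite, it also acts faithfully on $\a$. Let $\Omega\subset\Hom(\X,\R)$ be the set of points with trivial stabilizer. For $\nu\in\Omega$ write $R(\nu)=c(\nu)\nu$ with $c(\nu)\in W$. The map $c:\Omega\to W$ is locally constant, and it is surjective because $R$ is invariant. So $\Omega$ has at least $\#W$ connected components.

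Let $W'\subset W$ be the subgroup generated by reflections. The set $\Omega$ is obtained from the union of the open chambers of $W'$ by removing subspaces of codimension at least two, so it has exactly $\#W'$ components. Therefore $W=W'$, and $R$ is the identity on some closed chamber. Since this chamber meets every orbit, $R$ has no other fixed points.
\end{proof}

\section{The root lattice}\label{S_root}
We begin with a birational statement. Let $A^\pi\subset A$ be the stabilizer of the subfield $K\subset F$.

By Lemma \ref{tangent}(1), the variety $P_u*_{P_u\cap M}\N_M(X)$ is an open subset of an affine bundle over $X_0'$. It maps to $\wX$, so $\wpi$ has a rational section. As $\wX$ is smooth and irreducible, it follows that $K$ is algebraically closed in $F$. Thus $K$ is the field of first integrals of the distribution $\ker d\wpi$, and
\begin{equation}\label{distr}
A^\pi\text{ is the stabilizer of }\ker d\wpi\text{ in }A.
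\end{equation}
In particular, $A^\pi$ is closed.

\begin{Prop}\label{birat}
One has $A^\pi=\A_{G,X_0,\lambda}\subset A^W$. An element of $A^\pi$ acts on $K$ as the corresponding central automorphism.
\end{Prop}
\begin{proof}
Let $a\in A^\pi$ and $f\in K^{(B)}_\chi$. The functions $af$ and $\chi(a)f$ agree at the points $[u,y]$ with $u\in P_u$, $y\in\N_M(X)$. These points dominate $X_0$ and both functions lie in $K$, so $af=\chi(a)f$. Thus $a|_K$ is the central automorphism corresponding to $a$. It preserves $\lambda$, because $a$ preserves $\mu$. Every $W$-conjugate of $a$ has the same restriction to $K$ as $a$, hence equals $a$.

Conversely, let $a\in\A_{G,X_0,\lambda}$ have finite order, and lift it to an element $z\in Z(M)^\circ$ of finite order. Shrinking $X_0$ and $X_0'$, we may assume that $a$ acts on both and that $\dim\g_x$ is constant. Then $a$ acts on the moment bundle $Y$ over $X_0$ by $(x,\eta)\mapsto(ax,\eta)$. The automorphism $b=z^{-1}a$ has finite order and fixes all $B$-semiinvariants in $K$. So it acts trivially on $X_0'/P_u$. The vector bundle associated with $\N(Y)/P_u\to X_0'/P_u$ is an equivariant quotient of the cotangent bundle. Hence $b$ acts on $\N(Y)/P_u$ by translations, and therefore trivially. By Lemma \ref{fixed}, $b$ fixes the image of $\Sigma$ pointwise. In other words, $\pi(zy)=a\pi(y)$ for $y\in\Sigma$. By $G$-equivariance, $a\in A^\pi$.

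Elements of finite order are dense in a diagonalizable group, so it remains to see that $\A_{G,X_0,\lambda}$ is closed. For $X=T^*X_0$ this is Proposition \ref{known}(1), which completes the proof in that case. That case shows that the action of $\A_{G,X_0}$ on $X_0$ by birational transformations is algebraic, being induced by an action on $\wX$. Hence the stabilizer of any $\lambda$ is closed.
\end{proof}

\begin{Prop}\label{lift}
Every $a\in\A_G(X_0,\lambda)$ is a central automorphism of $X$.
\end{Prop}
\begin{proof}
By Proposition \ref{birat}, $a$ acts on $X^{pr}$, and this action covers the one on $X_0$. By (\ref{PK}), $a$ preserves $\PP_K$. Let $\PP_D$ be the stalk of $\PP$ at the generic point of a prime divisor $D\subset X_0$. Since $\PP$ is locally free and generates $\pi_*\OO_X$, it suffices to prove that $a\PP_D\subset\PP_{aD}$ for all $D$ and all $a$ in our group. This is clear if $\pi^{-1}(D)$ meets $X^{pr}$. Assume that it does not. Then $D$ is $G$-stable and $\dim\psi(\pi^{-1}(D))<r$.

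Suppose that $\ord_D$ is not central. Multiplying by a $B$-invariant with nonzero order along $D$, we can represent a positive multiple of any $\chi\in\X$ by a semiinvariant with no zero or pole along $D$. So a general $G$-orbit in $D$ has rank at least $r$. Corollary \ref{Borel}, applied to $E=\mu(\pi^{-1}(x))$ with $x\in D$, gives a contradiction. Hence $\ord_D$ is central. It is tame because $\mu$ is regular. By Proposition \ref{surj}, $v=m\ord_D$ equals $v_\nu$ for some $m>0$ and some integral $\nu$. We use the notation of Section \ref{S_Weyl}. Since $a$ preserves $w$, we have $aD=D$.

The Lie algebra $\QQ=\PP_D\cap\sigma^{-1}(\TT_v)$ contains $e$. By Lemma \ref{Gauss},
$$\QQ=\{p\in\PP_K\mid w(p)\geqslant0\},\qquad s\QQ=\{p\in\PP_K\mid w(p)>0\}.$$
So $a\QQ=\QQ$. Lift $\partial/\partial s,\partial/\partial x_2,\ldots,\partial/\partial x_n$ to $q_1,\ldots,q_n\in\PP_D$ and put $p=sq_1$. Then $\PP_D=\QQ+\OO_vq_1$. For $i\geqslant2$ we have $\{p,q_i\}=s\{q_1,q_i\}\in s\OO_v$. It follows that the derivations $m\{\bar p,\cdot\}$ and $\delta$ agree on $\K(N)(\bar p,\bar q_2,\ldots,\bar q_n)$, and hence on its algebraic extension $F$. So $m\bar p$ differs from one of the functions (\ref{ham}) by a constant. In particular, $\bar p$ is $A$-invariant, and $ap-p\in s\QQ$. Since $(as)/s$ is a unit of $\OO_v$, we get $aq_1\in\PP_D$.
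\end{proof}

\begin{Lem}\label{qaff}
Let $X_0$ be quasiaffine. If $a\in A^W$ satisfies $a\K[X]=\K[X]$, then $a\in A^\pi$.
\end{Lem}
\begin{proof}
By Proposition \ref{LST}, $L$ is the principal centralizer of both $X$ and $T^*X_0$. Lift $a$ to $z\in Z(L)^\circ$ and let $f\in\K[X_0]$. Take a general point $y\in X$, put $x=\pi(y)$, and take a general $\beta\in T_x^*X_0$. Consider the line $y(t)=y+t\beta$. By assumption, $f(\pi(ay(t)))$ is a polynomial in $t$.

If $y(t)\in g\Sigma$, then $ay(t)=gzg^{-1}y(t)$. So the value of our polynomial at $t$ is the value of the regular function $gL\mapsto f(gzg^{-1}x)$ at a point of $G/L$ lying over $\kappa(\mu(y(t)))$. This function is integral over $\K[G/N_G(L)]$. As $t\to\infty$, the element $\mu(y(t))/t$ tends to the image of $\beta$ under the moment map of $T^*X_0$. Hence $\kappa(\mu(y(t)))$ is regular at $t=\infty$. So the polynomial is integral over the local ring at infinity, and is therefore constant.

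We have shown that $f\circ\pi\circ a\in K$. Since $\K[X_0]$ generates $K$ and the same argument applies to $a^{-1}$, we are done.
\end{proof}

\begin{proof}[Proof of assertion 4 of Theorem \ref{main}]
A central automorphism of $X$ that permutes the fibers descends to an automorphism of $X_0$, since $\pi$ has local sections. So the first claim follows from Propositions \ref{birat} and \ref{lift}. For quasiaffine $X_0$ the remaining claims follow from Lemma \ref{qaff} and Proposition \ref{known}(3). If $X=T^*X_0$, then the dilations preserve $\Sigma$ and hence commute with central automorphisms. These therefore commute with $\pi(y)=\lim_{t\to0}ty$.
\end{proof}

For assertion 5 we follow the plan of \cite{Knop96}: we first show that the common kernel $\Delta^\perp\subset A$ of the elements of $\Delta$ acts, and then pass to a finite quotient. Note that $s_\alpha\chi-\chi\in\Z\alpha$ for $\alpha\in\Delta$ and $\chi\in\X$. So $\Delta$ is a root system, and $s_\alpha$ fixes the torus $\ker\alpha$ pointwise. In particular,
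\begin{equation}\label{sandwich}
\Delta^\perp\subset A^W\subset(2\Delta)^\perp.
\end{equation}

We use the standard passage to a cone. Suppose that $X_0$ is equivariantly embedded into $\mathbb P(V)$ for a $G$-module $V$. Its preimage $X_0^+\subset V\setminus\{0\}$ is a smooth quasiaffine variety with an action of $G^+=G\times\K^\times$. The pullback
$$X^+=(X\times_{X_0}T^*X_0^+)/T^*X_0,$$
where $T^*X_0$ acts antidiagonally, is a twisted cotangent bundle over $X_0^+$. Its moment map is the sum of the moment maps of the two factors. We mark its invariants with a plus, and take the two summands of $\g^+$ to be orthogonal. The lattice $\X$ consists of the elements of $\X^+$ that are trivial on $\K^\times$, so it is saturated in $\X^+$.

\begin{Lem}\label{cone}
One has $\Delta^+=\Delta$, and restriction to $\X$ identifies $W^+$ with $W$.
\end{Lem}
\begin{proof}
By assertion 3 of Theorem \ref{main}, it suffices to show that the chamber of tame valuations of $X_0^+$ is the full preimage of that of $X_0$.

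The isotropy algebra of a point over $x\in X_0$ consists of the pairs $(\xi,-c(\xi))$, where $\xi\in\g_x$ and $c(\xi)$ is the eigenvalue of $\xi$ on the line $x$. The value of $\lambda^+$ on this pair is $\lambda_x(\xi)$. The eigenvalues of an element of $\g\otimes\OO_v$ are integral over $\OO_v$. It follows that a valuation of $\K(X_0^+)$ is tame if and only if its restriction $v$ to $K$ is tame. The same holds for centrality of invariant valuations, since $\K(X_0^+)^{B\times\K^\times}=K^B$.

Finally, let $v$ be a central valuation of $K$. Choose $\ell\in V^*$ such that $v(\ell'/\ell)\geqslant0$ for all $\ell'\in V^*$. Then $v(g\ell/\ell)=0$ for $g\in G$. So for every $k\in\Q$ the formula $\sum f_i\ell^i\mapsto\min(v(f_i)+ik)$ defines a $G^+$-invariant extension of $v$. These extensions fill the fiber over $\varphi_v$.
\end{proof}

\begin{Prop}\label{kernel}
One has $\Delta^\perp\subset\A_G(X_0,\lambda)$.
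\end{Prop}
\begin{proof}
The claim can be checked on a cover of $X_0$ by $G$-stable open subsets, so by \cite{Sumihiro} we may assume that $X_0\subset\mathbb P(V)$. Central automorphisms of $X_0^+$ preserving $\lambda^+$ descend to elements of $\A_G(X_0,\lambda)$. By Lemma \ref{cone} we may therefore assume that $X_0$ is quasiaffine. Let $a\in\Delta^\perp$. By Lemma \ref{qaff} and Propositions \ref{birat} and \ref{known}(3), it suffices to show that $a$ preserves $\ord_C$ for every prime divisor $C\subset X\setminus X^{pr}$.

The asymptotic cone of a fiber of $\psi$, taken along the fibers of $\pi$, has the same dimension as this fiber and lies in the zero fiber of $T^*X_0\to\g\quo G$. By Proposition \ref{known}(4), the fibers of $\psi$ have dimension at most $2n-r$. Hence $\dim\psi(C)\geqslant r-1$.

Extend $\ord_C$ to a valuation $u$ of $F$, and let $I\subset W$ be its inertia group. The map $[g,y]\mapsto\mu(y)_s$ embeds $\K[\a_\lambda]$ into $F$. This algebra is integral over $\psi^*\K[\g]^G$, so $u$ has a center on $\a_\lambda$, of codimension at most one. The group $I$ fixes this center pointwise. Hence $I$ is trivial or equals $\{1,s_\alpha\}$ for some $\alpha\in\Delta$. Put $S=A$ in the first case and $S=\ker\alpha$ in the second. Then $S$ is a torus that contains $a$ and acts on $F^I$.

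The ring $\OO=\OO_u\cap F^I$ is unramified over the local ring of $C$, so it is closed under the Poisson bracket. It contains the Hamiltonians (\ref{ham}) of $S$, as these are $I$-invariant functions on $\a_\lambda$. Thus the Lie algebra of $S$ preserves $\OO$. It annihilates the nonzero element $d\circ\mu$ of the maximal ideal, so it also preserves this ideal. Hence it does not decrease $u$. If $f=\sum f_i$ is a sum of $S$-semiinvariants in $F^I$ with distinct weights, it follows that $u(f)=\min u(f_i)$. So the restriction of $u$ to $F^I$ is $S$-invariant.
\end{proof}

\begin{proof}[Proof of assertion 5 of Theorem \ref{main}]
By Propositions \ref{birat}, \ref{lift} and \ref{kernel}, the three groups in question lie between $\Delta^\perp$ and $A^W$. By (\ref{sandwich}), they are closed, and their annihilators are $W$-stable lattices between $2\Z\Delta$ and $\Z\Delta$. In such a lattice the primitive vectors proportional to elements of $\Delta$ form a root system with Weyl group $W$. So it remains to prove that the first two lattices are spanned by multiples of elements of $\Delta$.

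Write $A^\pi=\Gamma\times(A^\pi)^\circ$ with $\Gamma$ finite. To compute $\Lambda_{G,X_0,\lambda}$ we may shrink $X_0$ so that it is quasiprojective and $\Gamma$ acts on it regularly and freely. By Proposition \ref{lift}, $\Gamma$ acts on $X$, and $X/\Gamma$ is a twisted cotangent bundle over $X_0/\Gamma$. It has the cross-section $\Sigma/\Gamma$, with torus $A/\Gamma$ and Weyl group $W$. By (\ref{distr}), the group $A^\pi$ is replaced with $A^\pi/\Gamma$, so its annihilator does not change. Hence we may assume that $A^\pi$ is connected. Then $\Lambda_{G,X_0,\lambda}$ is saturated in $\X$ and lies between $2\Z\Delta$ and $\Z\Delta$. So it equals $\Z\Delta$.

Now consider the annihilator of $\A_G(X_0,\lambda)$ for the original $X_0$. By Proposition \ref{known}(2), it is the sum of the analogous lattices for a cover by $G$-stable open subsets. So we may assume that $X_0$ is quasiprojective. Choose a finite subgroup $\Gamma$ with $\Gamma\Delta^\perp=\A_G(X_0,\lambda)$, and an equivariant embedding $X_0\subset\mathbb P(V)$, where $V$ is a $G\times\Gamma$-module. An element of $\Gamma$ multiplies a $B\times\K^\times$-semiinvariant on $X_0^+$ by an element of $K^B$ of finite order, that is, by a constant. So $\Gamma$ acts on $X_0^+$ by central automorphisms, and these preserve $\lambda^+$. Together with Proposition \ref{kernel} for $X_0^+$, this shows that $\A_{G^+,X_0^+,\lambda^+}$ is the full preimage of $\A_G(X_0,\lambda)$ in $A^+$. Our lattice is therefore $\Lambda_{G^+,X_0^+,\lambda^+}$, and the previous paragraph and Lemma \ref{cone} apply.
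\end{proof}

\section{Examples and applications}\label{S_appl}
\begin{Ex}[Whittaker bundles]
Let $U^-$ be the unipotent radical of the Borel subgroup opposite to $B$, and $X_0=G/U^-$. Twist by a character of $\mathfrak u^-$, and let $J$ be the set of simple roots $\alpha$ such that this character is nonzero on the root vector $e_{-\alpha}$. Here $A=T$ acts by right translations and $W_{G,X_0}$ is trivial. At the point $tU^-$, the value of $\lambda$ on $e_{-\alpha}$, $\alpha\in J$, is a fixed nonzero multiple of $\alpha(t)$. So the tame chamber is given by $\langle\nu,\alpha\rangle\leqslant0$, $\alpha\in J$. The Weyl group of $X$ is generated by the $s_\alpha$, $\alpha\in J$, and the root lattice is $\Z J$.
\end{Ex}

The next two examples show that for a general base neither of the lattices $\Lambda_{G,X}^{(\Sigma)}$, $\Lambda_{G,X_0,\lambda}$ needs to contain the other. The first one also shows that quasiaffinity cannot be deleted from Losev's equality of root lattices.

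\begin{Ex}\label{flop}
Let $G=\GL_2$ act on the cone $C\subset\K^2\otimes\K^2$ of decomposable tensors. Consider its small resolution
$$X_0=\{(l,c)\in\mathbb P^1\times C\mid c\in l\otimes\K^2\},$$
and put $X=T^*X_0$. The $G$-module $\K[C]$ is multiplicity free, so the transposition $\tau$ of the tensor factors is central. It is not regular on $X_0$. Indeed, as $t\to0$, the point $(\K u,tu\otimes u')$ tends to $(\K u,0)$, while its image tends to $(\K u',0)$, which depends on $u'$. So $\A_G(X_0)\ne\A_{G,X_0}$. The root $\alpha$ of $G$ is primitive in $\X$. By assertions 4 and 5 of Theorem \ref{main},
$$\Lambda_{G,X}^{(\Sigma)}=\Z\alpha,\qquad\Lambda_{G,X_0}=2\Z\alpha.$$
\end{Ex}

\begin{Ex}\label{OO}
Let $G=\SL_2$, let $O$ be the orbit of $h=\operatorname{diag}(1,-1)$, and put $X=O\times O$. Each of the two eigenline maps $\ell_\pm:O\to\mathbb P^1$ is a twisted cotangent bundle. So $X$ is a twisted cotangent bundle over $X_0=\mathbb P^1\times\mathbb P^1$ in two ways, by $\pi_1=(\ell_+,\ell_+)$ and by $\pi_2=(\ell_+,\ell_-)$. We have $\X=\Z\alpha$, and $\A_{G,X_0}$ is generated by the transposition $\tau$ of the factors.

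Let $x$ be the pair of coordinate lines. Since $(h,-h)\in\pi_1^{-1}(x)$, we have $\lambda=0$ for $\pi_1$. By Theorem \ref{main}, $\Lambda_{G,X}^{(\Sigma)}=2\Z\alpha$. For $\pi_2$ we have $\lambda_x=2h$ and $\lambda_{\tau x}=-2h$. So for $\pi_2$
$$\Lambda_{G,X}^{(\Sigma)}=2\Z\alpha,\qquad\Lambda_{G,X_0,\lambda}=\Z\alpha.$$
\end{Ex}

In both examples the root lattice of $X$ changes when $X_0$ is replaced with its open orbit, which is quasiaffine. Next we compare the twisted and the untwisted Weyl groups.

\begin{Prop}
One has $W_{G,X_0}\subset W_{G,X}^{(\Sigma)}$. Equality holds if, for general $x$, the character $\lambda_x$ vanishes on the nilpotent elements of $\g_x$. This is the case when $G_x$ is reductive for general $x$.
\end{Prop}
\begin{proof}
For the inclusion we may assume, by Lemma \ref{cone}, that $X_0$ is quasiaffine. Let $\widehat X$ be the total space of the bundle dual to $\PP$. The sections $1$ and $H_\xi$ of $\PP$ define a function $t$ and a map $\widehat\mu:\widehat X\to\g$. We have $t^{-1}(1)=X$ and $t^{-1}(0)=T^*X_0$. The variety $\widehat\mu^{-1}(\lf^{pr})$ is smooth, since $\widehat\mu$ is equivariant. Its part over $X_0'$ is irreducible, because the product of this part with $P_u$ is open in the vector bundle $\widehat\mu^{-1}(\p)|_{X_0'}$. So one component $\widehat\Sigma$ contains both $\Sigma$ and the distinguished cross-section $\Sigma_0$ of $T^*X_0$. Using dilations, we see that $\widehat\Sigma\cap X$ is irreducible, hence equal to $\Sigma$. Therefore $N_G(L,\Sigma_0)\subset N_G(L,\widehat\Sigma)\subset N_G(L,\Sigma)$.

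For the equality we check that all valuations are tame. Only finitely many tori $S$ occur as $(T_x)^\circ$, $x\in X_0$. Such a torus has a fixed point in $\pi^{-1}(x)$, and its Hamiltonians are locally constant on $X^S$. Hence there are finitely many linear forms $\ell_j$ on $\t$ with the following property: for general $x$ and $\xi\in\g_x$, the number $\lambda_x(\xi)=\lambda_x(\xi_s)$ is the value of some $\ell_j$ on a conjugate of $\xi_s$. So $\lambda_x(\xi)$ is a root of a fixed monic polynomial with coefficients in $\K[\g]^G$, evaluated at $\xi$. Thus $\lambda(\xi)$ is integral over $\OO_v$ for $\xi\in\h_K\cap(\g\otimes\OO_v)$.
\end{proof}

Finally, let $X$ be an arbitrary irreducible Hamiltonian $G$-variety, and $X_0\subset X$ a smooth irreducible locally closed $G$-stable Lagrangian subvariety. Normalize $\mu$ by $\mu(X_0)=0$. Timashev and Zhgoon \cite{TZ} proved that the images of the moment maps of $X$ and $T^*X_0$ have the same closure. This accounts for the Cartan spaces in the following theorem. We use their deformation to compare the other three invariants.

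\begin{Thm}\label{Lagr}
In this situation $M=Z_G(\a_{G,X_0})$ is the principal centralizer of $X$, and for a suitable $M$-cross-section $\Sigma$
\begin{gather*}
\a_{G,X_0}=\a_{G,X}^{(\Sigma)},\qquad\X_{G,X_0}=\X_{G,X}^{(\Sigma)},\\
W_{G,X_0}\subset W_{G,X}^{(\Sigma)},\qquad\Lambda_{G,X_0}\subset\Lambda_{G,X}^{(\Sigma)}.
\end{gather*}
\end{Thm}
\begin{proof}
Let $X^0\subset X$ be a $G$-stable open subset in which $X_0$ is closed. Let $t:\widehat X\to\K$ be the deformation of $X^0$ to the normal bundle of $X_0$. It is a smooth morphism with $t^{-1}(\K^\times)=X^0\times\K^\times$ and $t^{-1}(0)=T^*X_0$. The map $\widehat\mu=\mu/t$ extends to $\widehat X$ and restricts to the moment map of $T^*X_0$, see \cite[Section 2]{TZ}. By the result just quoted and Theorem \ref{main}, $M$ is the principal centralizer of every fiber, and $\widehat\mu(y)_s\in G\a_{G,X_0}$ for all $y$.

The variety $\widehat\mu^{-1}(\m^{pr})$ is smooth over $\K$, because $\widehat\mu$ is transversal to $\m^{pr}$ along the $G$-orbits. Let $\widehat\Sigma$ be its component containing the distinguished cross-section $\Sigma_0$ of $T^*X_0$. Over $\K^\times$ it equals $(\Sigma\cap X^0)\times\K^\times$ for some cross-section $\Sigma$ of $X$. By irreducibility, $\widehat\mu(y)_s\in\a_{G,X_0}$ for $y\in\widehat\Sigma$. So $\a_{G,X}^{(\Sigma)}\subset\a_{G,X_0}$, and the dimensions of these spaces are equal.

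An element of $Z(M)^\circ$ acting trivially on a component of one fiber of $\widehat\Sigma\to\K$ acts trivially on the tangent spaces of $\widehat\Sigma$ along this component, and hence on $\widehat\Sigma$. So the weight lattices coincide. The inclusion of Weyl groups follows from $N_G(M,\Sigma_0)\subset N_G(M,\widehat\Sigma)=N_G(M,\Sigma)$.

Let $\phi$ be the central automorphism of $X$ given by $a\in A$. The projection $G*_M\widehat\Sigma\to X$ intertwines $a$ and $\phi$, as it does so over $\K^\times$. On $G*_M\Sigma_0$ this projection is $\wpi$. So $\wpi\circ a=\phi\circ\wpi$, and $a\in\A_{G,X_0}$ by Proposition \ref{birat}.
\end{proof}

Both inclusions can be strict. Let $G=\SL_2$, let $X$ be the space of binary cubics, and let $X_0$ be the set of nonzero cubes of linear forms. Then $W_{G,X_0}$ and $\Lambda_{G,X_0}$ are trivial. The Weyl group of $X$ is not trivial, because $\psi$ is proportional to the discriminant, which is not a square. Hence the root lattice of $X$ is nonzero.

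\end{document}
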